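\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notationconvention}{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ine}{\mathrm{in}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

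\title[Hochschild cohomology of the moduli of curves]{Hochschild cohomology of the moduli stack of stable pointed curves in low degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the second Hochschild cohomology of $\Mb_{g,n}$ is nonzero exactly for $(g,n)=(0,5),(1,2),(1,3),(2,0)$, and compute its dimension. We also prove that $\HH^i(\Mb_{g,n})\simeq H^i(\Mb_{g,n},\cO)$ for $0<i<2g-3+n$, and that this range is optimal for $n\ge\max(g,3)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kapranov predicted that the moduli stack $\Mb_{g,n}$ of stable pointed curves cannot be deformed, and Hacking \cite{Ha} proved this in characteristic $0$. Manin and Smirnov \cite{MS} raised the corresponding question for noncommutative deformations, that is, for flat deformations of the abelian category of quasi-coherent sheaves. To first order these are classified by the Hochschild cohomology group $\HH^2$, and their obstructions lie in $\HH^3$ \cite{LV}.

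Okawa and Sano \cite[Theorem~1.1]{OS} showed that $\dim\HH^2(\Mb_{0,5})=6$, and that $\HH^2(\Mb_{g,n})=0$ for every other pair outside the list
\begin{equation}\label{eq:eight}
(4,0),\ (3,1),\ (3,0),\ (2,2),\ (2,1),\ (2,0),\ (1,3),\ (1,2).
\end{equation}
Their proof uses the Hochschild--Kostant--Rosenberg (HKR) isomorphism for Deligne--Mumford stacks, which they conjectured and which Fu, Porta, Scherotzke and Sibilla proved in \cite{FPSS}. The cases \eqref{eq:eight} were left open, with the expectation that $\HH^2$ vanishes there too \cite[Section~5.5]{OS}.

We settle these cases. The expectation holds in five of them and fails in three. We also extend the theorem from degree $2$ to all degrees below $2g-3+n$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $2g-2+n>0$. Over a field of characteristic $0$ the following hold.
\begin{enumerate}
\item We have
\[
\dim\HH^2(\Mb_{g,n})=
\begin{cases}
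6 & (g,n)=(0,5),\ (1,3),\ (2,0),\\
2 & (g,n)=(1,2),\\
0 & \text{otherwise.}
\end{cases}
\]
\item If $0<i<2g-3+n$, then $\HH^i(\Mb_{g,n})\simeq H^i(\Mb_{g,n},\cO)$.
\item If $n\ge\max(g,3)$ and $i=2g-3+n>0$, then
\[
\dim\HH^i(\Mb_{g,n})>\dim H^i(\Mb_{g,n},\cO).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By \cite[Theorem~1]{BF} and Hodge symmetry, $H^i(\Mb_{g,n},\cO)=0$ for $0<i<11$. Hence
\[
\HH^i(\Mb_{g,n})=0\qquad\text{for }0<i<\min(11,\,2g-3+n).
\]
In particular the obstruction space $\HH^3$ vanishes when $2g+n\ge7$.
\item The variety $\Mb_{0,n}$ is rational. So for $n\ge4$ its first nonzero Hochschild cohomology group of positive degree is $\HH^{n-3}$. The vector fields on $\Mb_{0,4}$ and the noncommutative deformations of $\Mb_{0,5}$ are the first two instances.
\item For $n<\max(g,3)$ we do not determine the optimal range in (2); see Section~\ref{sec:remaining}.
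\end{enumerate}
\end{remark}

We now outline the proof. Put $X=\Mb_{g,n}$ and $d=\dim X=3g-3+n$. The HKR isomorphism \cite[Corollary~4.16]{FPSS}, obtained for global quotients in \cite{ACH}, states that
\begin{equation}\label{eq:HKR}
\HH^i(X)\simeq\bigoplus_{W}\ \bigoplus_{p+q+c_W=i}H^q\bigl(W,\wedge^p\Theta_W\otimes\det\cN_W\bigr).
\end{equation}
Here $W$ runs over the \emph{sectors}, the connected components of the inertia stack $IX$. We write $\Theta_W$ for the tangent bundle, $\cN_W$ for the normal bundle of $W\to X$, and $c_W$ for the rank of $\cN_W$. To each sector we attach a number $\mu(W)$, with $0\le\mu(W)\le g$ and $\mu(X)=0$ for the untwisted sector (Definition~\ref{def:mu}). The following theorem treats all sectors at once, without classifying them.

\begin{theorem}\label{thm:sector}
Let $W$ be a sector and suppose $p+c_W>0$. Then
\[
H^q\bigl(W,\wedge^p\Theta_W\otimes\det\cN_W\bigr)=0\qquad\text{if }p+q+c_W<d-\mu(W).
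\]
In particular, $H^q(X,\wedge^p\Theta_X)=0$ if $p>0$ and $p+q<3g-3+n$.
\end{theorem}

The last assertion is due to Hacking \cite{Ha} for $p=1$, and to Okawa and Sano \cite{OS} for $(p,q)=(2,0)$. For related analytic vanishing results based on the Weil--Petersson metric, see \cite{LSY}.

Hacking applies Kodaira vanishing on the universal curve. We combine his argument with Viehweg's fiber product trick \cite{Vi} and apply it to every boundary stratum of a sector. This suffices for the untwisted sector. On a twisted sector, the nodes moved by the automorphism make the relevant line bundle negative along part of the boundary. We remove this negative part one layer at a time, as is done for partially ample line bundles (compare \cite{Ku}). Each passage to the boundary costs one cohomological degree and lowers $\mu$ by at least $1$. This is carried out in Section~\ref{sec:vanishing}.

Theorem~\ref{thm:sector} gives Theorem~\ref{thm:main}(2) and reduces (1) to the range $2g+n\le5$. Section~\ref{sec:classification} lists the sectors that matter in this range. In Section~\ref{sec:proof} we compute their contributions, and we prove (3) using curves with $g$ marked elliptic tails.

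\begin{notationconvention}
The dimensions in question are invariant under field extension and $X$ is defined over $\bQ$, so we work over $\mathbb C$. All proper stacks below have projective coarse spaces, and the words nef, big and ample refer to the coarse space. We write divisor classes additively and denote numerical equivalence by $\equiv$. Pullbacks are usually omitted from the notation. A \emph{fractional boundary} on a normal crossing pair $(V,\partial V)$ is a $\bQ$-divisor supported on $\partial V$ with coefficients in $[0,1)$.
\end{notationconvention}

\section{Preliminaries}

\subsection{Recap of $\Mb_{g,n}$}\label{sec:recap}

We use the following standard facts; see \cite{ACG}, \cite{Ha} and \cite[Section~2.1]{OS}. Let $\cB\subset X$ be the boundary, with class $\delta$. Let $\pi\colon\Mb_{g,n+1}\to X$ be the universal curve and $\Sigma$ the sum of its marked sections. Then
\[
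\Omega^1_X(\log\cB)\simeq\pi_*\bigl(\omega_\pi^2(\Sigma)\bigr),\qquad
\omega_\pi(\Sigma)\simeq\psi_{n+1},\qquad
K_X\equiv13\lambda-2\delta+\textstyle\sum_i\psi_i .
\]
The class $K_X+\cB$ is ample and each $\psi_i$ is nef. The branch of $\cB$ along which a node persists has conormal bundle $\psi_h\otimes\psi_{h'}$, where $h,h'$ are the two branches of the node.

Let $P$ be a finite set. We write $\delta_{0,I}\subset\Mb_{\gamma,P}$ for the divisor of curves with a genus $0$ tail whose set of markings is $I$. For $p\in P$ we have
\begin{equation}\label{eq:psi}
\psi_p\equiv\rho_p^*\psi_p+\sum_{p\in I}\delta_{0,I}\quad(\gamma\ge1),\qquad
\psi_p\sim\sum_{p\in I,\ a,b\notin I}\delta_{0,I}\quad(\gamma=0).
\end{equation}
Here $\rho_p$ forgets all markings but $p$, and $a,b$ are any two other markings. Thus, in genus $0$, the class $\psi_a+\psi_b$ is the sum of the boundary divisors that separate $a$ from $b$.

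\begin{lemma}\label{lem:wronskian}
Let $V$ be a smooth connected proper stack with a morphism to $\Mb_{\gamma,P}$ whose image meets the interior, and let $p\in P$. Then $m\psi_p-(K_{\Mb_{\gamma,P}}+\cB)$ is effective on $V$ for some $m\ge0$.
\end{lemma}

\begin{proof}
Filter the bundle $\pi_*(\omega_\pi^2(\Sigma))$ on $V$ by the order of vanishing along the section $p$. The filtration is finite, because the generic fiber is irreducible. Its $k$-th graded piece is a subsheaf of $\psi_p^{k+1}$. Now take first Chern classes.
\end{proof}

\begin{lemma}\label{lem:tails}
Let $Q\subset P$ and $\psi_Q=\sum_{p\in Q}\psi_p$. On $\Mb_{\gamma,P}$ we can write $\psi_Q\equiv A+\sum c_DD$, where $A$ is nef, $D$ runs over the boundary divisors, and $c_D\ge0$. Moreover, if $D=\delta_{0,I}$ with $I\subset Q$, then $c_D\ge1$, and $c_D>1$ unless $\gamma=0$ and $|Q\setminus I|=1$.
\end{lemma}

\begin{proof}
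If $\gamma\ge1$ or $|P\setminus Q|\ge2$, sum \eqref{eq:psi} over $p\in Q$, choosing $a,b\notin Q$ in genus $0$. For $I\subset Q$ this gives $c_D=|I|\ge2$.

Otherwise $\gamma=0$ and $|P\setminus Q|\le1$. Put $m=|Q|\ge2$ and sum the formula for $\psi_a+\psi_b$ over all pairs in $Q$. For $D=\delta_{0,I}$ this gives $c_D=j(m-j)/(m-1)$, where $j=|I\cap Q|$. If $I\subset Q$, then $2\le j\le m-1$ by stability. Hence $c_D\ge1$, with equality only for $j=m-1$.
\end{proof}

\subsection{Inertia stack and its strata}\label{sec:strata}

Let $(V,\partial V)$ be a normal crossing pair. Let $V^k$ be the normalization of the locus where at least $k$ branches of $\partial V$ meet. It is smooth, and the remaining branches cut out a normal crossing divisor $\partial V^k$ on it. A \emph{stratum} of $V$ will mean a connected finite \'etale cover of a component of some $V^k$, $k\ge0$. A stratum of a stratum is again a stratum. Pullback along a finite \'etale cover is injective on the cohomology of vector bundles, so we may pass to further covers when proving vanishing statements.

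A point of $IX$ is a stable pointed curve $C$ with an automorphism $\sigma$. Near this point, $IX$ is the fixed locus of $\sigma$ in the deformation space of $C$. Choose coordinates on the deformation space in which $\sigma$ is linear, including a smoothing parameter $z_x$ for each node $x$. For a $\sigma$-orbit $O$ of nodes there are two possibilities.
\begin{itemize}
\item $\sigma^{|O|}$ acts nontrivially on the $z_x$ with $x\in O$. Then these $z_x$ vanish on the fixed locus.
\item $\sigma^{|O|}$ acts trivially on them. Then, after rescaling, they all restrict to one coordinate $z_O$ on the fixed locus.
\end{itemize}
The branches $D_O=\{z_O=0\}$ form a normal crossing divisor $\partial W$ on each sector $W$. From now on, strata are strata of the pairs $(W,\partial W)$.

Let $S$ be a stratum. It is finite over $X$. We call a node \emph{permanent} if it persists along all of $S$. The branches $D_O$ of $\partial S$ correspond to the orbits of the other nodes. After passing to a cover, we may label the components and the branches of the nodes of the generic curve. Let $\Gamma$ be its dual graph. By a \emph{half-edge} we always mean a branch of a permanent node, and never a marked point.

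Normalizing the permanent nodes gives a family $\pi_v\colon\cC_v\to S$ for each vertex $v$ of $\Gamma$. Its fibers are stable curves of genus $g_v$, pointed by the set $P_v$ of half-edges and markings at $v$, and its generic fiber is smooth. The induced map $S\to\prod_v\Mb_{g_v,P_v}$ is finite. Put
\[
\cE_v=\pi_{v*}\bigl(\omega_{\pi_v}^2(P_v)\bigr),\qquad\cE_S=\bigoplus_v\cE_v .
\]
Thus $\cE_S$ is the pullback of the logarithmic cotangent bundle of $\prod_v\Mb_{g_v,P_v}$. The automorphism $\sigma$ acts on it, and in the coordinates above its invariant part is seen to be $\Omega^1_S(\log\partial S)$. Therefore
\begin{equation}\label{eq:split}
\cE_S=\Omega^1_S(\log\partial S)\oplus\cE'_S ,
\end{equation}
where $\cE'_S$ is the sum of the other eigenbundles. If $S'$ is a stratum of $S$ with $e$ additional permanent nodes, the residues of quadratic differentials at these nodes give an exact sequence
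\begin{equation}\label{eq:residue}
0\to\cE_{S'}\to\cE_S|_{S'}\to\cO_{S'}^{\oplus e}\to0 .
\end{equation}
In the same way, $\Omega^1_X(\log\cB)|_S$ is an extension of a trivial bundle by $\cE_S$.

\subsection{Contributions to Hochschild cohomology}

Let $W$ be a sector of dimension $w=d-c_W$. Since $\det\cN_W=\omega_W\otimes\omega_X^{-1}$, Serre duality gives
\begin{equation}\label{eq:dual}
H^q\bigl(W,\wedge^p\Theta_W\otimes\det\cN_W\bigr)\simeq
H^q\bigl(W,\Omega_W^{w-p}\otimes\omega_X^{-1}\bigr)\simeq
H^{w-q}\bigl(W,\Omega^p_W\otimes\omega_X\bigr)^\vee .
\end{equation}
So $H^{p+j}(W,\Omega^p_W\otimes\omega_X)$ is dual to a summand of $\HH^{d-j}(X)$.

\begin{lemma}\label{lem:parity}
Let $(C,\sigma)$ be a general point of $W$. In each of the following cases $W$ contributes nothing to \eqref{eq:HKR}.
\begin{enumerate}
\item $\sigma$ acts nontrivially on the fiber of $\omega_X$. This holds whenever $c_W=1$.
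\item $\sigma$ preserves a component of $C$ of arithmetic genus $1$ which has no marking and meets the rest of $C$ in a single node.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to find an automorphism of $(C,\sigma)$ that acts trivially on $\Theta_W$ and nontrivially on $\omega_X$. For then the direct image of $\Omega^p_W\otimes\omega_X$ on the coarse space is torsion free and generically zero. In (1) take $\sigma$. In (2) take the negation of the genus $1$ component. It commutes with $\sigma$, and it acts on the deformation space as the reflection $z_x\mapsto-z_x$, where $x$ is the attaching node. Since $x$ is permanent on $W$, the action on $\Theta_W$ is trivial.
\end{proof}

\section{A vanishing theorem on the strata of the inertia stack}\label{sec:vanishing}

\subsection{Logarithmic forms and fiber products}

\begin{lemma}\label{lem:filtration}
Let $(V,\partial V)$ be a normal crossing pair.
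\begin{enumerate}
\item $\Omega^a_V$ has an increasing filtration whose $k$-th graded piece, $k\ge0$, is the direct image of $\Omega^a_{V^k}(\log\partial V^k)(-\partial V^k)$.
\item $\omega_V(\partial V)/\omega_V$ has a filtration whose graded pieces are the direct images of $\omega_{V^k}\otimes\epsilon_k$, $k\ge1$, where $\epsilon_k$ is a $2$-torsion line bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F_k$ consist of the forms whose pullback to $V^{k+1}$ is zero. Pullback to $V^k$ embeds $F_k/F_{k-1}$ in the stated sheaf. We check surjectivity in formal coordinates. For a monomial form $\eta$, let $K(\eta)$ be the set of boundary coordinates $z$ such that neither $z$ nor $dz$ occurs in $\eta$. Fix a set $K$ of $k$ boundary coordinates. The monomials with $K(\eta)=K$ lie in $F_k$. On the branch of $V^k$ defined by $K$ they give all monomial sections of $\Omega^a(\log\partial V^k)(-\partial V^k)$, and on the other branches they vanish.

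(2) This is the weight filtration, and $\epsilon_k$ is the orientation sheaf \cite[3.1.5]{De}.
\end{proof}

We need Kawamata--Viehweg vanishing in the following form. The reduction to the coarse space follows \cite[Theorem~A.1]{Ha}.

\begin{lemma}\label{lem:KV}
Let $V$ be a normal Gorenstein connected proper Deligne--Mumford stack. Let $(V,\Delta)$ be a klt pair, and let $L$ be a line bundle such that $L-\Delta$ is nef and big. Then $H^j(V,\omega_V\otimes L)=0$ for $j>0$.
\end{lemma}

\begin{proof}
Take a functorial log resolution $\rho\colon V'\to V$. Write $K_{V'}+\Delta'=\rho^*(K_V+\Delta)+F$, where $F$ is integral, effective and exceptional, and $\Delta'$ has coefficients in $[0,1)$. Relative vanishing on \'etale charts gives $R\rho_*\cO(F)=\cO_V$. Replacing $\omega_V\otimes L$ by $\rho^*(\omega_V\otimes L)(F)$, we may assume that $V$ is smooth.

Let $c\colon V\to V_0$ be the coarse space. The functor $c_*$ is exact and $V_0$ is $\bQ$-factorial. The sheaf $c_*(\omega_V\otimes L)$ is either zero or of the form $\cO(G)$ for a Weil divisor $G$. In the second case $c^*G\equiv K_V+L-R$, where $R=\sum r_iD_i$ is supported on the ramification divisors of $c$. If $e_i$ are the ramification indices, then $0\le r_i\le e_i-1$. Define $\Delta_0\ge0$ by $c^*\Delta_0=\Delta+\sum(e_i-1-r_i)D_i$. Then $c^*(K_{V_0}+\Delta_0)=K_V+\Delta-R$, so $(V_0,\Delta_0)$ is klt by \cite[Proposition~5.20]{KM}. The class $G-K_{V_0}-\Delta_0$ pulls back to $L-\Delta$, so it is nef and big. Hence $H^j(V_0,\cO(G))=0$ for $j>0$, by the Kawamata--Viehweg theorem for Weil divisors \cite[Theorem~1-2-5, Remark~1-2-6]{KMM}.
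\end{proof}

\begin{lemma}\label{lem:power}
Let $S_0$ be a stratum, $S$ a stratum of $S_0$, and $r\ge0$. Let $L\equiv A+\Delta$ be a line bundle on $S$, with $A$ nef and $\Delta$ a fractional boundary. Assume either that $A$ is big, or that $r\ge1$ and $S$ has no permanent node. Then
\[
H^j\bigl(S,\omega_S\otimes\cE_{S_0}^{\otimes r}\otimes L\bigr)=0\qquad(j>0).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:residue} we may replace $\cE_{S_0}^{\otimes r}$ by a product $\cE_{v_1}\otimes\dots\otimes\cE_{v_m}$, where the $v_i$ are vertices of the graph of $S$ and $m\le r$. If $S$ has no permanent node, then $m=r$. Let
\[
f\colon V=\cC_{v_1}\times_S\dots\times_S\cC_{v_m}\to S,
\]
and let $H$ be the tensor product of the pullbacks of the line bundles $\omega_{\pi_{v_i}}(P_{v_i})$. Then $H$ is nef and $f$-ample, and
\[
Rf_*(\omega_V\otimes H\otimes f^*L)=\omega_S\otimes\cE_{v_1}\otimes\dots\otimes\cE_{v_m}\otimes L .
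\]
Locally $V$ is given over $S$ by equations $x_iy_i=z_{O_i}$, up to a smooth factor. So $V$ is normal, Gorenstein and toroidal, with reduced toroidal boundary $f^*\partial S$. The pair $(V,f^*\partial S)$ is log canonical and $V$ is smooth off $f^{-1}\partial S$. Hence $(V,f^*\Delta)$ is klt.

By Lemma~\ref{lem:KV} it remains to show that $H+f^*A$ is big. This is clear if $A$ is big. In the other case there is a single vertex $v$, and $\cC_v$ is smooth and finite over $\Mb_{g,n+1}$. By Lemma~\ref{lem:wronskian}, $\omega_{\pi_v}(P_v)=\psi_{n+1}$ is the sum of an ample class and an effective class on $\cC_v$. The map from $V$ to the absolute product $\cC_v^m$ is finite, and $V$ surjects onto each factor. Therefore $H$ is big.
\end{proof}

\subsection{Moving nodes}

Let $S$ be a stratum with graph $\Gamma$. A vertex or half-edge is \emph{moving} if $\sigma$ does not fix it. A node is \emph{moving} if $\sigma$ does not fix its branches; this includes a node whose two branches are exchanged. Let $\psi^\mov$ and $\psi^\fix$ be the sums of the classes $\psi_h$ over the moving and the fixed half-edges of $\Gamma$, respectively.

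\begin{definition}\label{def:mu}
For a vertex $v$ of $\Gamma$, put
\[
\mu_v=\begin{cases}
0&\text{if $g_v=0$, or if $\sigma$ is the identity on $\cC_v$,}\\
g_v-\frac12&\text{if $g_v>0$ and $v$ is moving,}\\
g_v&\text{otherwise.}
\end{cases}
\]
We set $\mu(S)=\sum_v\mu_v$. Then $0\le\mu(S)\le g$, and $\mu(S)=0$ if $\sigma$ is the identity.
\end{definition}

Consider a fiber of $\coprod_v\cC_v\to S$. We call a subcurve $R$ of it \emph{displaced} if $R$ and $\sigma(R)$ have no common component. A node $x$ of this fiber is \emph{inessential} if it separates the connected curve on which it lies, and one of its two sides $R$ is displaced and has arithmetic genus $0$. In that case:
\begin{itemize}
\item $x$ is moving;
\item every point of $P_v$ on $R$ is a moving half-edge;
\item every node of $R$ is inessential.
\end{itemize}
The other moving nodes of the fiber are called \emph{essential}. These properties are the same for all nodes of an orbit $O$, and are constant along the branch $D_O$.

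Let $\delta^\ine$ and $\delta^\ess$ be the divisors $\sum|O|\,D_O$ on $S$, summed over the inessential and the essential orbits, respectively. Their local equations are the products of the $z_x$ over all nodes of the given kind. Put
\begin{equation}\label{eq:MN}
N_S=\psi^\mov-\delta^\ine,\qquad M_S=N_S-\delta^\ess .
\end{equation}
The formula for the conormal bundle at a node shows that
\begin{equation}\label{eq:restrict}
M_S|_{S'}\equiv M_{S'}\qquad\text{for every stratum $S'$ of $S$.}
\end{equation}

\begin{lemma}\label{lem:drop}
Let $S'$ be a stratum of $S$. Then $\mu(S')\le\mu(S)$. If an essential node becomes permanent on $S'$, then $\mu(S')\le\mu(S)-1$.
\end{lemma}

\begin{proof}
Let $C_v$ be the fiber of $\cC_v$ at a general point of $S'$. Let $\mu'_v$ be the sum of the $\mu_u$ over the components $u$ of $C_v$. We have $\sum g_u\le g_v$. If $v$ is moving, so is every $u$. If $\sigma$ is the identity on $\cC_v$, it is the identity on every $u$. Hence $\mu'_v\le\mu_v$, which proves the first claim.

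Suppose that $C_v$ has an essential node $x$. We show that $\mu'_v\le g_v-1$. This is clear if $\sum g_u<g_v$. Otherwise $C_v$ is of compact type, and it suffices to find two moving components of positive genus.

If $v$ is moving, both sides of $x$ are displaced. So both have positive genus, and each supplies such a component.

If $v$ is fixed, then $x$ has a displaced side $R$. Indeed, if $\sigma x=x$, then $\sigma$ exchanges the two sides. If $\sigma x\ne x$, let $R$ be the side not containing $\sigma x$. One side of $\sigma x$ strictly contains $R$, so it has too many components to be $\sigma(R)$. Thus $\sigma(R)$ is the other side, which is disjoint from $R$. As $x$ is essential, $R$ contains a component $u$ of positive genus, and we take $u$ and $\sigma u$.

It follows that $\mu'_v\le\mu_v-1$ if $v$ is fixed. If $v$ is moving, then $\mu'_v\le\mu_v-\frac12$, and the same holds for the vertex $\sigma v\neq v$. In both cases $\mu$ drops by at least $1$.
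\end{proof}

\begin{lemma}\label{lem:nef}
The class $N_S$ is nef. If $S$ has a permanent node, then $\psi^\fix+tN_S$ is big for every $t>0$.
\end{lemma}

\begin{proof}
Let $T\to S$ be a morphism from a smooth proper curve. After a finite cover of $T$, it lifts to a stratum $S'$ of $S$ in such a way that the image is not contained in $\partial S'$. For a vertex $u$ of the graph of $S'$, let $Q_u\subset P_u$ consist of the moving half-edges of $\Gamma$ and the branches of inessential nodes. Here and below, inessential is meant relative to $S$. Then
\[
N_S|_{S'}\equiv\sum_u(\psi_{Q_u}-\delta_u),
\]
where $\delta_u$ is locally defined by the product of the $z_x$ over the inessential nodes $x$ in the fibers of $\cC_u$.

Let $x$ be such a node, with displaced genus $0$ side $R$. The part of the fiber of $\cC_u$ that lies in $R$ is a genus $0$ tail. By the properties of $R$ listed above, its points of $P_u$ belong to $Q_u$. Thus $\delta_u$ is at most the pullback of the union of the divisors $\delta_{0,I}$ with $I\subset Q_u$. By Lemma~\ref{lem:tails}, $\psi_{Q_u}-\delta_u$ is the sum of a nef class and an effective divisor supported on $\partial S'$. So $N_S\cdot T\ge0$.

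Now take $S'=S$, so that $Q_v$ is the set of moving half-edges at $v$. Suppose that $g_v=0$ and that the displaced side of an inessential node carries the set $I\subset Q_v$. We claim that $|Q_v\setminus I|\ge2$. If $v$ is moving, this follows from $Q_v=P_v$ and stability. If $v$ is fixed, it follows from $\sigma(I)\subset Q_v\setminus I$. Hence the strict inequality of Lemma~\ref{lem:tails} applies to every inessential node. Therefore $N_S-\varepsilon\psi^\mov$ is the sum of a nef class and an effective class for small $\varepsilon>0$.

If $S$ has a permanent node, every vertex carries a half-edge. Since $S\to\prod_v\Mb_{g_v,P_v}$ is finite, Lemma~\ref{lem:wronskian} shows that $\psi^\fix+\psi^\mov$ is big. The second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sector}}

\begin{lemma}\label{lem:induction}
Let $S_0$ be a stratum and $r\ge0$, with $r\ge1$ if $S_0$ has no permanent node. Let $S$ be a stratum of $S_0$, and let $L$ be a line bundle on $S$ such that
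\begin{equation}\label{eq:shape}
L\equiv A+\psi^\fix+\Delta+tM_S,
\end{equation}
where $A$ is nef, $\Delta$ is a fractional boundary and $t\in\bQ_{>0}$. Then
\[
H^j\bigl(S,\omega_S\otimes\cE_{S_0}^{\otimes r}\otimes L\bigr)=0\qquad\text{for }j>\mu(S).
\]
\end{lemma}

\begin{proof}
We use induction on $\dim S$, the case of dimension $0$ being trivial. Write $E=\cE_{S_0}^{\otimes r}$ and fix $j>\mu(S)$. For rational $s\in[0,t]$, put $L_s=L(-\lfloor\Delta-s\delta^\ess\rfloor)$, and let $\Delta_s$ be the fractional part of $\Delta-s\delta^\ess$. Then $L_0=L$, and \eqref{eq:MN} gives
\begin{equation}\label{eq:Ls}
L_s\equiv(A+sN_S)+\psi^\fix+\Delta_s+(t-s)M_S .
\end{equation}
Lemmas~\ref{lem:power} and~\ref{lem:nef} show that $H^j(S,\omega_S\otimes E\otimes L_t)=0$.

As $s$ increases from $0$ to $t$, the bundle $L_s$ changes finitely many times. Each change occurs just after some rational $s<t$, and replaces $L_s$ by $L_s(J)$. Here $J$ is the reduced sum of those components of $\delta^\ess$ that do not occur in $\Delta_s$. Consider the exact sequence
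\[
H^{j-1}\bigl((\omega_S(J)/\omega_S)\otimes E\otimes L_s\bigr)\to
H^j(\omega_S\otimes E\otimes L_s)\to H^j\bigl(\omega_S\otimes E\otimes L_s(J)\bigr).
\]
It suffices to show that the first term vanishes. By Lemma~\ref{lem:filtration}(2) for the pair $(S,J)$, this reduces to
\begin{equation}\label{eq:step}
H^{j-1}(S',\omega_{S'}\otimes E\otimes L_s\otimes\epsilon)=0,
\end{equation}
where $S'$ is a stratum cut out by one or more branches of $J$, and $\epsilon$ is a torsion line bundle.

The new permanent nodes on $S'$ are essential. So $\psi^\fix$ restricts to the class $\psi^\fix$ of $S'$, and Lemma~\ref{lem:drop} gives $j-1>\mu(S')$. Since $\Delta_s$ and $J$ have no common component, $\Delta_s$ restricts to a fractional boundary on $S'$. By \eqref{eq:restrict}, \eqref{eq:Ls} and Lemma~\ref{lem:nef}, the bundle $L_s|_{S'}\otimes\epsilon$ has the form \eqref{eq:shape}, with $t-s>0$ in place of $t$. Thus \eqref{eq:step} follows from the induction hypothesis.
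\end{proof}

\begin{proposition}\label{prop:strata}
Let $S$ be a stratum and $a\ge0$. Assume that $a>0$ or $\dim S<d$. Then
\[
H^j\bigl(S,\Omega^a_S(\log\partial S)\otimes\omega_X\bigr)=0\qquad\text{for }j>\mu(S).
\]
\end{proposition}

\begin{proof}
By Section~\ref{sec:strata}, on $S$ we have
\[
K_X+\cB\equiv c_1(\cE_S)\equiv K_S+\partial S+c_1(\cE'_S),\qquad
\cB\equiv\sum_O|O|\,D_O-\psi^\fix-\psi^\mov .
\]
Put $L=\omega_X\otimes\omega_S^{-1}\otimes(\det\cE'_S)^{-1}$. An orbit that is not moving has $|O|=1$. Hence
\begin{align*}
L&\equiv\psi^\fix+\psi^\mov-\sum_{O\text{ moving}}(|O|-1)D_O\\
&\equiv\varepsilon\psi^\mov+\psi^\fix+\sum_{O\text{ moving}}(1-\varepsilon|O|)D_O+(1-\varepsilon)M_S .
\end{align*}
For small rational $\varepsilon>0$ this has the form \eqref{eq:shape}. By \eqref{eq:split}, the bundle $\Omega^a_S(\log\partial S)\otimes\omega_X$ is a direct summand of $\omega_S\otimes\cE_S^{\otimes r}\otimes L$, where $r=a+\operatorname{rank}\cE'_S$. If $S$ has no permanent node, then $\operatorname{rank}\cE'_S=d-\dim S$, so $r\ge1$. Now apply Lemma~\ref{lem:induction} with $S_0=S$.
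\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Let $w=\dim W$. By \eqref{eq:dual} we must show that $H^q(W,\Omega_W^{w-p}\otimes\omega_X^{-1})=0$. Filter this bundle by Lemma~\ref{lem:filtration}(1), and call the graded pieces $G_k$. They vanish for $k>p$. For $k\le p$, Serre duality gives
\begin{equation}\label{eq:graded}
H^q(W,G_k)^\vee\simeq\bigoplus_{S\subset W^k}H^{w-k-q}\bigl(S,\Omega_S^{p-k}(\log\partial S)\otimes\omega_X\bigr),
\end{equation}
where $S$ runs over the components of $W^k$. The hypothesis and Lemma~\ref{lem:drop} give
\[
w-k-q\ge d-c_W-p-q>\mu(W)\ge\mu(S).
\]
Since $p+c_W>0$, we have $p-k>0$ or $\dim S<d$. So \eqref{eq:graded} vanishes by Proposition~\ref{prop:strata}.
\end{proof}

\section{The twisted sectors of codimension $2$ for $2g+n\le5$}\label{sec:classification}

Call a sector \emph{relevant} if $c_W=2$ and neither case of Lemma~\ref{lem:parity} applies to it. Twisted sectors in genus $1$ and $2$ are described in \cite{Pa1,Pa2} and \cite[Section~4]{OS}. We need their exact number, so we derive the relevant ones directly.

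Let $Y\subset I\Mb_{1,2}$ be the sector whose general point is an elliptic curve, marked at the origin and at a point of order $2$, together with its negation. Let $W_{\mathrm{NE}}\subset I\Mb_{1,3}$ be the analogous sector with two marked points of order $2$. Their coarse spaces are the modular curves $X_1(2)$ and $X(2)$. These are rational, of degrees $3$ and $6$ over the $j$-line.

\begin{proposition}\label{prop:genus1}
The relevant sectors of $\Mb_{1,n}$ for $n\le3$ are as follows.
\begin{enumerate}
\item For $n=1$ there are none.
\item For $n=2$ there are two. Each is a point whose automorphism group is generated by $\sigma$ and has order $3$.
\item For $n=3$ they are $W_{\mathrm{NE}}$ and three copies of $Y\times\Mb_{0,3}$, one for each pair of markings that can lie on the rational tail.
\end{enumerate}
\end{proposition}

\begin{proof}
A stable curve of genus $1$ has a core, which is either a smooth genus $1$ curve or a cycle of rational curves. The core has $k\ge1$ smooth special points. Of these, $\tau\le k$ are the roots of rational trees and the others are markings. An automorphism $\sigma\ne1$ fixes these $k$ points and is the identity on the trees.

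Suppose that the core is a cycle. Each of its components contains one of the $k$ points, so $\sigma$ preserves each component. Since $\sigma\ne1$, it reverses the orientation of the cycle. So the cycle has length $1$ or $2$, and $\sigma$ is the unique involution exchanging the two branches of the node, or the two nodes. In both cases the cycle has an invariant smoothing. Hence the general curve of a twisted sector has a smooth core.

Let $\alpha\ne1$ be the eigenvalue of $\sigma$ on the invariant differential of this core. On the cotangent space of $X$, the automorphism $\sigma$ has the eigenvalue $\alpha^2$ once and the eigenvalue $\alpha$ exactly $k-1+\tau$ times, and all further eigenvalues are $1$. So $c_W=2$ and $\det\sigma=1$ leave two possibilities.

If $\alpha=-1$, then $(k,\tau)=(3,0)$ or $(2,1)$, which gives (3). If $\alpha$ has order $3$, then $(k,\tau)=(1,1)$ or $(2,0)$. The first is excluded by Lemma~\ref{lem:parity}(2). In the second, $n=2$, the core has $j=0$, and the second marking is a nonzero fixed point of $\sigma$. The two such points are exchanged by negation. So the pointed curve is unique, its automorphism group has order $3$, and there are two choices of $\sigma$.
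\end{proof}

In genus $2$, let $\Delta_1\subset\Mb_2$ be the locus of curves with a separating node. Its complement is the quotient by $\mathrm{GL}_2$ of the space of binary sextics without triple roots \cite[Section~3]{La}. Here $\diag(s,t)$ multiplies $x^iz^{6-i}$ by $s^{i-2}t^{4-i}$. In particular, if $\diag(s,t)$ fixes a sextic, it acts on the fiber of $\omega_X^{-1}$ by $(st)^7$.

\begin{proposition}\label{prop:genus2}
The stack $\Mb_2$ has exactly four relevant sectors.
\begin{enumerate}
\item For $\ell=3,4,6$ there is a sector $W_\ell$ with $\sigma=\diag(\zeta,\zeta^{-1})$, where $\zeta$ has order $\ell$. Outside $\Delta_1$, it is the quotient by the diagonal torus of the space of sextics
\begin{equation}\label{eq:sextic}
ax^{3+m}z^{3-m}+bx^3z^3+cx^{3-m}z^{3+m},\qquad ac\ne0 .
\end{equation}
Here $m=3$ for $\ell=3,6$, and $m=2$ for $\ell=4$.
\item There is a sector $W'$ of curves $E\cup E$ with $E\in\Mb_{1,1}$. Here $\sigma$ exchanges the two components, and $\sigma^2$ is the negation on both.
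\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $W$ is not contained in $\Delta_1$, and write $\sigma=\diag(s,t)$. If $s=t$, then $\sigma=\pm1$ and $c_W=0$. So $s\ne t$, and the centralizer of $\sigma$ is the diagonal torus. Since $\dim W=1$, there are exactly three invariant monomials. Their exponents $i$ form a full residue class in $\{0,\dots,6\}$ modulo the order $m$ of $s/t$. This class must be $\{0,3,6\}$ or $\{1,3,5\}$. Both contain $3$, so $st=1$ and $s^2$ has order $m=3$ or $2$. Since $\diag(s,t)$ is conjugate to $\diag(t,s)$, we obtain the three sectors in (1).

Now let $W$ be contained in $\Delta_1$. By Lemma~\ref{lem:parity}(2), $\sigma$ exchanges the two components. Let $\alpha$ be the eigenvalue of $\sigma^2$ on the cotangent line of either branch of the separating node. The eigenvalues of $\sigma$ on the cotangent space of $X$ are $\pm\alpha$ on the moduli of the components, and $\alpha$ on the smoothing parameter. So $c_W=2$ if and only if $\alpha=-1$, and then the determinant is $1$. This is (2).
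\end{proof}

The sector $W'$ does not appear in the list for $(g,n)=(2,0)$ in \cite{OS}.

\begin{proposition}\label{prop:genus21}
Let $W$ be a relevant sector of $\Mb_{2,1}$ that contributes to $\HH^2$. Then its general point is a curve $y^2=F(x^2)$ with $F$ a monic cubic, marked at the point at infinity where $y/x^3=1$, together with $\sigma(x,y)=(-x,-y)$.
\end{proposition}

\begin{proof}
As $d=4$, Theorem~\ref{thm:sector} forces $\mu(W)=2$. So the general curve $C$ is of compact type, and $\sigma$ preserves its components of positive genus. If $C$ were singular it would have an unmarked elliptic tail, contrary to Lemma~\ref{lem:parity}(2). Hence $C$ is smooth.

The automorphism $\sigma$ acts nontrivially on the tangent line at the marking. It therefore has exactly one eigenvalue different from $1$ on $H^0(\omega_C^2)=\Sym^2H^0(\omega_C)$. So its eigenvalues on $H^0(\omega_C)$ are $1$ and $-1$. Thus $\sigma$ is a bielliptic involution fixing the marking, which gives the stated normal form.
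\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The degrees below $2g-3+n$}

We prove Theorem~\ref{thm:main}(2). Twisted sectors with $c_W=0$ exist only for $(g,n)=(1,1)$ and $(2,0)$, and they are isomorphic to $X$ \cite[Section~4]{OS}. For these two pairs the range $0<i<2g-3+n$ is empty. For all other pairs, the only summand of \eqref{eq:HKR} with $p+c_W=0$ is $H^i(X,\cO)$. Every other summand vanishes by Theorem~\ref{thm:sector}, because
\[
i<2g-3+n=d-g\le d-\mu(W).
\]

\subsection{The second Hochschild cohomology}\label{sec:HH2}

We prove Theorem~\ref{thm:main}(1). For all $(g,n)$ we have $H^1(X,\Theta_X)=0$ by \cite[Theorem~2.1]{Ha}. By \cite[Theorem~1.4]{OS}, $H^2(X,\cO)=0$, and $H^0(X,\wedge^2\Theta_X)$ has dimension $6$ for $(0,5)$ and vanishes otherwise. This settles $g=0$, where there are no twisted sectors. Together with Theorem~\ref{thm:main}(2) it also settles $2g+n\ge6$.

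The pairs $(1,1),(1,2),(1,3),(2,0),(2,1)$ remain. For these, sectors with $c_W=0$ contribute nothing by the results just quoted. So Lemma~\ref{lem:parity} gives
\[
\HH^2(X)\simeq\bigoplus_{W\text{ relevant}}H^0(W,\det\cN_W).
\]

\subsubsection*{The cases $(1,1)$ and $(1,2)$}
Proposition~\ref{prop:genus1} gives $\HH^2(\Mb_{1,1})=0$. For $(1,2)$, each of the two relevant sectors is a point whose automorphism group acts trivially on $\det\cN_W$. So $\dim\HH^2(\Mb_{1,2})=2$. Both sectors lie over the $A_2$ singularity of the coarse space, which is described in \cite{FM}.

\subsubsection*{The cases $(1,3)$ and $(2,0)$}
Each relevant sector is a curve with coarse space $c\colon W\to\bP^1$. Its generic stabilizer acts trivially on $\omega_X$, as the descriptions below show. We measure degrees on the coarse space. Then $c_*(\omega_X|_W)=\cO(e)$, where
\[
e=\deg K_X-\sum_{y\in\bP^1}a_y,\qquad0\le a_y<1 .
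\]
Here $a_y=0$ if the stabilizer at $y$ acts trivially on $\omega_X$, and $a_y=\frac12$ if it acts with image $\{\pm1\}$. By \eqref{eq:dual}, $h^0(W,\det\cN_W)=h^1(\bP^1,\cO(e))$. We now verify the entries of Table~\ref{table}.

\begin{table}[ht]
\[
\begin{array}{cccccc}
\toprule
(g,n)&W&\text{copies}&\deg K_X&e&h^0(\det\cN_W)\\
\midrule
(1,3)&W_{\mathrm{NE}}&1&-4&-4&3\\
&Y\times\Mb_{0,3}&3&-2&-2&1\\
\midrule
(2,0)&W_3&1&-2&-3&2\\
&W_6&1&-2&-3&2\\
&W_4&1&-5/4&-2&1\\
&W'&1&-3/2&-2&1\\
\bottomrule
\end{array}
\]
\caption{The contributions for $(1,3)$ and $(2,0)$}\label{table}
\end{table}

No curve in $Y$ or $W_{\mathrm{NE}}$ has a rational tail, since $\sigma$ would act by $-1$ on the smoothing parameter of its node. So $\delta=12\lambda$ and $\psi_i=\lambda$ on both sectors. The degree of $\lambda$ is $\frac14$ on $Y$ and $\frac12$ on $W_{\mathrm{NE}}$.

On $W_{\mathrm{NE}}$ we get $K_X=(13-24+3)\lambda$, of degree $-4$. Every stabilizer is $\{1,\sigma\}$, so $e=-4$. On $Y\times\Mb_{0,3}$ we get $K_X=K_{\Mb_{1,2}}+\psi_1=-8\lambda$, of degree $-2$. Only one point, lying over $j=1728$, has a stabilizer larger than $\{1,\sigma\}$. As $e$ is an integer, $e=-2$. We record the consequence
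\begin{equation}\label{eq:Y}
h^1\bigl(Y,\omega_{\Mb_{1,2}}\otimes\psi_1\bigr)=1 .
\end{equation}

On $\Mb_2$, Mumford's relation $10\lambda=\delta_0+2\delta_1$ gives $K_X=(6\delta_1-7\delta_0)/10$. The function $u=b^2/ac$ of the coefficients in \eqref{eq:sextic} is a coordinate on the coarse space of $W_\ell$. For finite $u$, the only singular curve occurs at $u=4$. It has $m$ nodes, each smoothed to first order by $u-4$. So $\deg\delta_0=m$.

Near $u=\infty$, take $a=c=\varepsilon$ and $b=1$. The six branch points form two triples, with $x/z=O(\varepsilon^{1/m})$ and $z/x=O(\varepsilon^{1/m})$ respectively. The limit is a union of two smooth elliptic curves. The node of the quotient rational curve has smoothing parameter $\varepsilon^{2/m}$, so the node above it has parameter $\varepsilon^{1/m}=u^{-1/(2m)}$. Hence $\deg\delta_1=1/(2m)$. This gives $\deg K_X=-2$ for $m=3$, and $\deg K_X=-\frac54$ for $m=2$.

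When $b\ne0$, the stabilizer satisfies $st=1$ and acts trivially on $\omega_X$. When $b=0$, it is defined by $s^{1+m}t^{1-m}=s^{1-m}t^{1+m}=1$, and on it $st$ takes exactly the values $\pm1$. Thus $a_0=\frac12$, and the only other possible term is $a_\infty$. As $e$ is an integer, $e=\lfloor\deg K_X-\frac12\rfloor$.

The coarse space of $W'$ is the $j$-line. On it $\deg\delta_0=2$ and $\deg\delta_1=-\frac2{12}$, so $\deg K_X=-\frac32$. The stabilizer is generated by $\sigma$ and the diagonal copy of $\Aut E$. An element of $\Aut E$ acting by $\beta$ on the cotangent line acts on $\omega_X$ by $\beta^6$. So $a_{1728}=\frac12$ is the only nonzero term, and $e=-2$.

Adding up, $\dim\HH^2(\Mb_{1,3})=3+3\cdot1=6$ and $\dim\HH^2(\Mb_2)=2+2+1+1=6$.

\subsubsection*{The case $(2,1)$}
Let $W$ be the surface of Proposition~\ref{prop:genus21}. We cover a dense subset of it by curves on which $\det\cN_W$ is negative. Consider the family
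\[
y^2=f(x^2-w^2),\qquad f(\xi)=\xi^3+A\xi+B .
\]
Here $w\in\mathbb A^1$, and $(A,B)$ lies in the open set $U$ where $f$ has distinct nonzero roots. For fixed $(A,B)$ there are six singular fibers, at the zeros of $f(-w^2)$. Each has one nonseparating node, at which the total space is smooth.

Near $w=\infty$, put $v=1/w$, $x=wx'$, $y=w^3y'$ and $\xi=x'^2-1$. The equation becomes
\[
y'^2=\xi^3+Av^4\xi+Bv^6 .
\]
Blow up the two cusps of the fiber $v=0$, with weights $(1,2,3)$ for $(v,\xi,y')$. The new fiber is a marked rational curve with two smooth elliptic tails, and the total space is smooth at its two nodes. We obtain a dominant morphism $\Phi\colon\bP^1\times U\to W$.

Let $\varphi$ be the restriction of $\Phi$ to $\bP^1\times\{(A,B)\}$ for general $(A,B)$. On this curve $\delta_0=6$ and $\delta_1=2$, so $\lambda=1$. The section $d(1/x)=v\,d(1/x')$ of $\psi_1$ has a single simple zero. Therefore $\deg\varphi^*K_X=13-16+1=-2$.

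Since $\Phi$ is dominant, wedging $d\varphi$ with the derivative of $\Phi$ in a general direction of $U$ gives a nonzero map $\Theta_{\bP^1}\to\varphi^*\det\Theta_W$. This map vanishes at $w=0$, because the family over $\mathbb A^1$ depends only on $w^2$. Hence $\deg\varphi^*K_W\le-3$, and
\[
\deg\varphi^*\det\cN_W=\deg\varphi^*K_W-\deg\varphi^*K_X\le-1 .
\]
So $H^0(W,\det\cN_W)=0$ and $\HH^2(\Mb_{2,1})=0$. This completes the proof of Theorem~\ref{thm:main}(1).

\subsection{Nonvanishing in degree $2g-3+n$}

\begin{lemma}\label{lem:genus0}
On $\Mb_{0,m}$, with canonical bundle $\omega$, the following hold.
\begin{enumerate}
\item $h^0(\omega\otimes\psi_1)=0$ if $m\ge4$.
\item $h^0(\omega\otimes\psi_1\otimes\psi_2)=1$.
\item $h^0(\Omega^1(\log\cB)\otimes\omega\otimes\psi_1)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bundle has degree $-1$ on a general fiber of the map forgetting the second marking.

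(2) The bundle is $\omega(D)$, where $D$ is the sum of the boundary divisors separating $1$ from $2$. Its sections are the logarithmic forms of top degree on $\Mb_{0,m}\setminus D$. Placing the first two markings at $0$ and $\infty$ gives a proper birational morphism from this open set to the torus $\mathbb G_m^{m-2}/\mathbb G_m$. It is the restriction of the contraction to the Losev--Manin space \cite{LM}. Logarithmic forms are unchanged by proper birational morphisms, and those of top degree on a torus form a line.

(3) By Section~\ref{sec:recap}, the space in question is $H^0(\Mb_{0,m+1},\omega\otimes\psi_{m+1}\otimes\pi^*\psi_1)$. Since $\pi^*\psi_1\subset\psi_1$, the claim follows from (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We need a nonzero summand of \eqref{eq:HKR} with $i=d-g$ and $p+c_W>0$.

\emph{Genus $0$.} For $n=4$, take $H^0(\bP^1,\Theta)$. Let $n\ge5$, and filter $\wedge^2\Theta_X$ with graded pieces $G_0,G_1,G_2$ as in \eqref{eq:graded}. Proposition~\ref{prop:strata} gives $H^{d-1}(G_0)=0$. Hence
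\[
h^{d-2}(\wedge^2\Theta_X)\ge h^{d-2}(G_2)-h^{d-1}(G_1).
\]
On a stratum, $\omega_X$ is the canonical bundle twisted by the $\psi$-classes of all half-edges. There are $3\binom n4$ strata of codimension $2$ given by two disjoint tails with two markings each. By \eqref{eq:graded} and Lemma~\ref{lem:genus0}(2), each contributes $1$ to $h^{d-2}(G_2)$.

By Lemma~\ref{lem:genus0}(1) and the K\"unneth formula, a boundary divisor contributes to $h^{d-1}(G_1)$ only if one of its two factors is a point. There are $\binom n2$ such divisors, and each contributes at most $1$ by Lemma~\ref{lem:genus0}(3). Therefore
\[
h^{d-2}(\wedge^2\Theta_X)\ge3\binom n4-\binom n2>0 .
\]

\emph{Positive genus.} Take a curve in $\Mb_{0,n}$. To each of its first $g$ markings, glue a curve from $Y$ along the first marking of the latter. The result has genus $g$ and $n$ markings. Let $\sigma$ be the given involution on each tail and the identity on the rational part.

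Then $\sigma$ acts by $-1$ on the smoothing parameters of the $g$ new nodes, so these nodes are permanent. The tails are distinguished by their markings. Hence we obtain a sector $W\simeq Y^g\times\Mb_{0,n}$, with
\[
\omega_X|_W\simeq\bigl(\omega_{\Mb_{1,2}}\otimes\psi_1\bigr)^{\boxtimes g}\boxtimes\bigl(\omega_{\Mb_{0,n}}\otimes\psi_1\otimes\dots\otimes\psi_g\bigr).
\]
By \eqref{eq:dual}, the group $H^{p+g}(W,\Omega^p_W\otimes\omega_X)$ is dual to a summand of $\HH^{d-g}(X)$. By \eqref{eq:Y} and the K\"unneth formula, it contains
\begin{equation}\label{eq:backbone}
H^p\bigl(\Mb_{0,n},\Omega^p\otimes\omega\otimes\psi_1\otimes\dots\otimes\psi_g\bigr).
\end{equation}
If $n=3$, this is nonzero for $p=0$. The same holds if $g\ge2$, by Lemma~\ref{lem:genus0}(2) and the effectivity of the $\psi_i$.

It remains to treat $g=1$ and $n\ge4$, and here we take $p=1$. Then \eqref{eq:backbone} is dual to $H^{n-4}(\Theta\otimes\psi_1^{-1})$. On $\Mb_{0,n}$ there is an exact sequence
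\[
H^{n-4}(\Theta\otimes\psi_1^{-1})\to\bigoplus_DH^{n-4}\bigl(D,\cO_D(D)\otimes\psi_1^{-1}\bigr)\to H^{n-3}\bigl(\Theta(-\log\cB)\otimes\psi_1^{-1}\bigr),
\]
where $D$ runs over the boundary divisors. By Serre duality and Lemma~\ref{lem:genus0}(3), the last term has dimension at most $1$. By Serre duality and Lemma~\ref{lem:genus0}(2), each $D=\delta_{0,\{a,b\}}$ with $a,b\ne1$ contributes $1$ to the middle term. There are $\binom{n-1}2\ge3$ such divisors, so the first term is nonzero.
\end{proof}

\subsection{The remaining cases}\label{sec:remaining}

In degree $2$ no case remains open. In higher degrees, Theorem~\ref{thm:main} identifies the first positive degree in which $\HH^i$ differs from $H^i(\cO)$ whenever $n\ge\max(g,3)$ and $(g,n)\neq(0,3)$. Some condition on $n$ is necessary: for $(g,n)=(2,1)$ we have $2g-3+n=2$, and yet $\HH^2=0$. For $n<\max(g,3)$, and in particular for $\Mb_g$, we have shown that this first degree is at least $2g-3+n$. We do not know its exact value in general.

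\end{document}
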